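# Deciding Equivalence of Probabilistic Recursion Schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Sénizergues' theorem, it is decidable whether two first-order recursion schemes have the same Böhm tree. With probabilistic choice, an argument can be a random event that is run afresh at each use, and recursion can pile such events into mixtures of unbounded size. We prove that equality of probabilistic Böhm trees, which is contextual equivalence, is nevertheless decidable for guarded first-order schemes. Guardedness cannot be dropped: without it, every equivalence between contextual equivalence and equality of output distributions is undecidable, already for loops that terminate almost surely. Equality of output distributions is undecidable even for a guarded loop compared with a fixed sampler. It is also undecidable under call-by-value, for functions that return tuples.

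## 1 Introduction

A first-order recursion scheme is a system of recursive definitions over uninterpreted constructors. Equality of the trees that two such schemes generate is decidable [2, 14], while for higher-order schemes it is not [17]. We ask what becomes of the first-order result when a fair choice $M\oplus N$ is added.

Dal Lago, Guerrieri and Heijltjes [3] decompose $\oplus$ into a generator and a consumer, which separates copying a probabilistic *event* from copying its *outcome*. Once events can be copied, there are two natural ways to compare programs. Consider
$$\mathsf f\,(\top\oplus\bot)\qquad\text{and}\qquad \mathsf f\,\top\oplus\mathsf f\,\bot .$$
These print the same random tree, so they are *output equivalent*. They are not *Böhm equivalent*: a context that binds $\mathsf f$ can run the argument twice and tell them apart. Böhm equivalence is the contextual equivalence of the probabilistic λ-calculus [11].

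Passing events as arguments also makes branching unbounded. Take the rule
$$F\,x \;=\; x\;\oplus\;\mathsf f\,(F\,(x\oplus \mathsf g\,x)).$$
It is *guarded*, since the recursive call is under a constructor. Yet after $n$ unfoldings of $F\bot$, the argument has $n+1$ head normal forms, created at different depths of the recursion. As a pushdown automaton, the scheme silently pops a random, unbounded number of symbols. The nondeterministic counterpart of this feature makes bisimilarity undecidable [9].

We show that the probabilistic case is decidable, and that the two natural ways of going further both fail.

| First-order schemes with $\oplus$ | Böhm equivalence | Output equivalence |
|---|---|---|
| guarded | **decidable** (Theorem 21) | undecidable (Theorem 26) |
| arbitrary | undecidable (Theorem 24) | undecidable (Theorems 24, 26) |

Every deterministic scheme can be made guarded [2], so Theorem 21 contains Sénizergues' theorem. The proof rests on the fact that weights can be subtracted. An equation such as $x\oplus\mathsf g\,x=y$ can be solved for $x$, by the guarded recursion $x=2y-\mathsf g\,x$, although the solution is no longer a program.

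We define schemes in Section 2 and interpret them in a vector space in Section 3. We study equations over that space in Section 4 and prove decidability in Section 5. The negative results are in Section 6 for call-by-name and in Section 7 for call-by-value.

### 1.1 Related work

Sénizergues proved decidability of equivalence for deterministic pushdown automata [14], and of bisimilarity for pushdown automata with deterministic silent popping [15]. Stirling [16] and Jančar [7, 8] simplified the arguments. Our decidability proof takes its outline from Jančar: eliminate variables by regular terms, re-express one side through the other, bound the number of consecutive rising steps, and guess a finite basis that certifies itself. That outline needs bounded branching, and a side is re-expressed by exposing its arguments one at a time. Neither is available with mixtures. Lemmas 11 and 12 replace them, and are the main new steps.

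Forejt, Jančar, Kiefer and Worrell [4] decide bisimilarity of probabilistic pushdown automata *without* silent moves. They allow nondeterminism, which we do not. Their reduction treats the finitely many transition probabilities as letters, so it does not extend to mixtures of unbounded size. Kobayashi, Dal Lago and Grellois [10] show that almost-sure termination is undecidable for probabilistic schemes of order two. Our undecidable instances have order one and always terminate almost surely.

In the negative results, a wrong guess about a counter contributes a factor zero to a product. This idea is due to Boiret, Piórkowski and Schmude [1] (see also [13, 17]). Our factors are differences of two point masses, and their convolutions are the switching components of discrete tomography [6].

We give no complexity bound for Theorem 21. We also do not settle output equivalence when all constructors have arity at most one. That is the open problem of language equivalence for probabilistic pushdown automata [5].

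## 2 Probabilistic recursion schemes

**Definition 1.** *Terms* are built from variables, constructors $\mathsf f$ and nonterminals $F$, the latter two with fixed arities:
$$M,N\;::=\;x\;\mid\;\mathsf f\,M_1\dots M_k\;\mid\;F\,M_1\dots M_k\;\mid\;M\oplus N .$$
A *scheme* gives one rule $F\,x_1\dots x_k=M_F$ for each of finitely many nonterminals. A *program* is a closed term over a scheme. A scheme is *guarded* if, in its right-hand sides, nonterminals occur only inside arguments of constructors. It is a *loop* if, in its right-hand sides, no nonterminal occurs inside an argument of a nonterminal.

*Head reduction* rewrites $F\bar N$ to $M_F[\bar N/\bar x]$, and rewrites $M\oplus N$ to $M$ or to $N$ with probability $\frac12$ each. It stops at *head normal forms* $\mathsf f\bar N$. We write $\mathrm{hnf}(M)$ for the resulting subdistribution. Arguments are passed unevaluated, so this is call-by-name.

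**Definition 2.** Let $\approx_0$ relate all programs. Put $M\approx_{d+1}N$ if $\mathrm{hnf}(M)$ and $\mathrm{hnf}(N)$ give the same mass to every set $\mathsf f\,C_1\dots C_k$, where the $C_i$ are $\approx_d$-classes. *Böhm equivalence* $\approx_{\mathrm B}$ is the intersection of the $\approx_d$.

The *output* of $M$ is the subdistribution on finite trees given by
$$\mathrm{out}(M)(\mathsf f\,T_1\dots T_k)=\sum_{\bar N}\mathrm{hnf}(M)(\mathsf f\bar N)\prod_i\mathrm{out}(N_i)(T_i).$$
A program is *terminating* if its output has mass one. *Output equivalence* $\approx_{\mathrm O}$ is equality of outputs.

**Proposition 3.** We have ${\approx_{d+1}}\subseteq{\approx_d}$ and ${\approx_{\mathrm B}}\subseteq{\approx_{\mathrm O}}$.

*Proof.* The first inclusion is by induction on $d$. By the same induction, $\approx_d$-equivalent programs give equal probability to each tree of height at most $d$. ∎

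Leventis [11] proved that two probabilistic λ-terms have the same probability of head normalization in every context exactly when their probabilistic Böhm trees agree up to infinite η-expansion. Read constructors as free variables and define nonterminals by fixed points. Arities are fixed, so η plays no role, and $\approx_{\mathrm B}$ is contextual equivalence. Our proofs do not use this fact.

## 3 Values and patterns

Through Section 5 we fix a guarded scheme. We read $M\oplus N$ as $\frac12M+\frac12N$, and $\mathsf f\,M_1\dots M_k$ as $\mathsf f(\underline 1(M_1)+\dots+\underline k(M_k))$, with new unary symbols $\underline i$. A constant $\mathsf f$ becomes $\mathsf f(0)$. The resulting unary symbols are called *letters*. We also reserve a further letter $a_x$ for each variable $x$.

**Definition 4.** Let $\mathbb B_0=0$. Let $\mathbb B_{k+1}$ be the $\mathbb Q$-vector space with a basis of pairs $(a,u)$, for $a$ a letter and $u\in\mathbb B_k$. The projection $\mathbb B_{k+1}\to\mathbb B_k$ is zero for $k=0$, and otherwise projects the second entry of each pair.

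The space $\mathbb B$ of *values* is the inverse limit. The value $a(u)$ has image $(a,u_k)$ in $\mathbb B_{k+1}$. The *level* of $u$ is $\|u\|=\sup\{k\mid u_k=0\}$.

The distance $2^{-\|u-v\|}$ is a complete ultrametric, and each letter is a contraction. Directly from the definition:

> **(1)** $\|\sum_j\mu_ja_j(u_j)\|\ge k+1$ if and only if the weights $\mu_j$ sum to zero on each class of the relation "$a_i=a_j$ and $\|u_i-u_j\|\ge k$".

By guardedness and Banach's theorem, the rules have a unique solution in non-expansive maps on $\mathbb B$. So every term denotes such a map, and every program denotes a value.

**Lemma 5.** For programs, $M\approx_dN$ if and only if $\|M-N\|\ge2d$.

*Proof.* A call $F\bar N$ reduces, through choices, to head normal forms and to arguments $N_i$. So by induction on the program, its tree of head reductions is finite. Each step preserves the expected value, so $M$ is the average of its head normal forms. Now use induction on $d$, applying (1) twice. ∎

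Let $\bar x=x_1,\dots,x_m$, with $m\ge1$, include the parameters of all rules. Let $Q$ consist of $0$, the $x_i$, and all subterms of right-hand sides. We view these *states* as maps $\mathbb B^m\to\mathbb B$. The *stack symbols* $\gamma\in Q^m$ are then maps $\mathbb B^m\to\mathbb B^m$. Every state satisfies an equation
$$p(\bar x)=\sum_i\lambda_ix_i+\sum_j\mu_j\,a_j\big(q_j(\gamma_j(\bar x))\big),\qquad\lambda_i\ge0,\ \mu_j>0.\tag{2}$$
This follows by induction on $p$. For $p=F\bar N$, the right-hand side of $F$ is a non-negative combination of variables and terms $a(q)$. The variables contribute the equations of the $N_i$. Each $a(q)$ contributes $a(q(\gamma(\bar x)))$, where $\gamma$ is $\bar N$ padded with zeros. The other cases are immediate.

To solve equations we need negative coefficients and cycles.

**Definition 6.** A *system* is a finite set of *nodes*, each with an equation
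$$n=\sum_x\lambda_xx+\sum_j\mu_j\,a_j\big(q_j(\gamma_j(\bar n_j))\big).\tag{3}$$
Here the coefficients are arbitrary rationals, the $a_j$ are unreserved letters, and the $\bar n_j$ are $m$-tuples of nodes. A *pattern* $E$ is a node of a system, and $\sum_x\lambda_xx$ is its *linear part*.

A valuation $\sigma$ of the variables in $\mathbb B$ determines a unique solution of the system. This gives a value $E\sigma$, non-expansive in $\sigma$.

Patterns are effectively closed under linear combinations, letters and states, by adding nodes. They are closed under substitution for $x$, by replacing $x$ in every linear part with the right-hand side of the substituted node. In particular, programs are patterns. If $x$ is absent from the linear part of $E$, then $E$ is a contraction in $x$. Substituting $E$'s own node for $x$ then gives its unique fixed point, $\mathrm{fix}\,x.E$.

By (3), each pattern has an *expansion* $E=\sum_x\lambda_xx+\sum_j\mu_ja_j(E_j)$ with patterns $E_j$.

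Let $\iota$ be the valuation $x\mapsto a_x(0)$, and put $\|E\|=\|E\iota\|$. We call $E$ *null* if $\|E\|=\infty$. We call an equation $E=E'$ *valid* if $E-E'$ is null, and its level is $\|E-E'\|$.

**Lemma 7.**

1. $\|E\|\ge k+1$ if and only if $E$ has linear part zero and the $\mu_j$ cancel on each class of "$a_i=a_j$ and $\|E_i-E_j\|\ge k$". Hence $\|E\|\ge k$ is decidable, given $E$ and $k$.
2. $\|E\sigma\|\ge\|E\|$ for every $\sigma$. Hence valid equations are closed under substitution.

*Proof.* The first part is (1), since the letters $a_x$ are reserved. The second follows from it and (1), by induction on $k$. ∎

## 4 Solving equations

Section 5 will follow two values whose difference loses one level per step. We describe this situation by first-order axioms, in which $u\sim_iv$ means that $u$ and $v$ agree at the accuracy reached after $i$ steps. We can then reason about infinitely many steps, and recover finite bounds by compactness.

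**Definition 8.** The language has an operation for each pattern, binary relations $\sim_i$, and unary predicates $P_k$, for $i,k\ge0$. In a sum $\sum_j\mu_ja_j(z_j)$, the *$i$-weight* of the $j$-th summand is the sum of those $\mu_l$ with $a_l=a_j$ and $z_l\sim_iz_j$. The axioms are the instances of the following schemes.

- **(A1)** Each $\sim_i$ is a congruence, ${\sim_i}\subseteq{\sim_{i+1}}$, and $P_k\subseteq P_{k+1}$.
- **(A2)** If $\sum_j\mu_ja_j(z_j)\sim_i0$, then every summand has $(i+1)$-weight zero.
- **(A3)** If $x\sim_iE$, with $x$ absent from the linear part of $E$, then $x\sim_i\mathrm{fix}\,x.E$.
- **(A4)** If a linear combination of elements of $P_k$ is $\sim_i\sum_j\mu_ja_j(z_j)$, and the $j$-th summand has non-zero $(i+1)$-weight, then $z_j\sim_{i+1}v$ for some $v\in P_{k+1}$.

First-order terms denote patterns. A *model* satisfies (A1)–(A4), together with $E\sim_0E'$ for every valid equation between first-order terms. Its *limit* is its quotient by ${\sim_\omega}=\bigcup_i{\sim_i}$.

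Replacing each $\sim_i$ by $\sim_{i+t}$ in a model gives another model. A limit is a vector space in which valid equations hold, and (A2) and (A3) hold there with equality in place of the relations $\sim_i$.

The intended structure is $\mathbb B[e]$, in which $u\sim_iv$ means $\|u-v\|\ge e-i$. It satisfies (A1) and (A3). By (1), it satisfies (A2) for $i<e$. It satisfies (A4) for $i<e$, provided each element of $P_k$ is a finite combination of values $a(v)$ with $v\in P_{k+1}$. By Lemma 7, it satisfies $E\sim_0E'$ whenever that equation has level at least $e$.

### 4.1 Elimination

**Lemma 9 (Elimination).** In a limit, let $E\sigma=0$, where $E$ is not null. Then $H\sigma=0$ for some pattern $H$ with non-zero linear part, taken from a finite set that depends only on $E$.

*Proof.* By induction on $k=\|E\|$. If $E$ has non-zero linear part, take $H=E$. Otherwise $E=\sum_j\mu_ja_j(E_j)$. By (A2), the weights cancel on each class of "$a_i=a_j$ and $E_i\sigma=E_j\sigma$". If $\|E_i-E_j\|\ge k$ held within every class, Lemma 7 would give $\|E\|>k$. So some $E_i-E_j$ vanishes at $\sigma$ and has smaller level. ∎

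If $x$ has coefficient $\lambda\ne0$ in $H$, then by (A3), $\sigma(x)$ is the value of $\mathrm{fix}\,x.(x-H/\lambda)$. This is a pattern in the other variables. We call substituting it for $x$ *solving $H$ for $x$*.

**Lemma 10 (Uniform accuracy).** On a finitely generated subalgebra of a model, $\sim_\omega$ coincides with some $\sim_n$.

*Proof.* By induction on the number of generators $\sigma$. If $E\sigma\sim_\omega0$ only for null $E$, take $n=0$. Otherwise, by Lemma 9, one generator is $\sim_{n_0}$ to a pattern in the others, for some $n_0$. So every element is $\sim_{n_0}$ to an element of the subalgebra that the others generate. Take the maximum of $n_0$ and the index for that subalgebra. ∎

In a limit, suppose $w=\sum_j\mu_ja_j(z_j)$ is a finite sum with non-zero weights and distinct pairs $(a_j,z_j)$. By (A2) this form is unique, and we call the $z_j$ the *components* of $w$. An element need not have such a form; this is how an unbounded mixture appears in the limit.

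For a set $X$, let $\mathrm{cl}(X)$ consist of $X$ and the components of all linear combinations of elements of $X$.

**Lemma 11 (Components).** If $\mathcal A$ is a finitely generated subalgebra of a limit, then $\mathrm{cl}(\mathcal A)$ is contained in a finitely generated subalgebra.

*Proof.* Let $\sigma_1,\dots,\sigma_n$ generate $\mathcal A$. The vectors $\lambda\in\mathbb Q^n$ for which $\sum_i\lambda_i\sigma_i$ is a finite sum of the above form make up a subspace. Choose a basis of it, and add the components of the corresponding sums as new generators.

By expansion, any $w\in\mathcal A$ equals $\sum_i\lambda_i\sigma_i+\sum_j\mu_ja_j(z_j)$ with $z_j\in\mathcal A$. If $w$ is a finite sum, then $\lambda$ is in the subspace. By uniqueness, each component of $w$ is then some $z_j$ or a new generator. ∎

The next lemma recovers the arguments of a family of patterns from its values, as far as the family depends on them.

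**Lemma 12 (Exchange).** Let $(A_i)$ be a family of patterns in $m$ variables. Let $\tau$ be an $m$-tuple in a limit, and let $X=\{A_i\tau\}_i$. Then there are a number $c$, patterns $\theta(\bar x,\bar y)$, and tuples $\tau'$ and $\bar v$ such that:

- $\tau=\theta(\tau',\bar v)$, and $\bar v$ lies in $\mathrm{cl}^c(X)$;
- $A_i\theta(\bar x,\bar y)=A_i\theta(0,\bar y)$ is valid for every $i$.

If the family is finite, $c$ is bounded in terms of the family alone.

*Proof.* We maintain a tuple $\theta$, a division of its variables into $\bar x$ and $\bar y$, and a valuation $\sigma$. They satisfy $\theta\sigma=\tau$ and $\sigma(\bar y)\subseteq\mathrm{cl}^c(X)$. Initially $\theta$ is the identity, $\bar y$ is empty, and $c=0$. Write $E^\circ$ for $E[0/\bar x]$.

*Claim.* Let $\|E-E^\circ\|=k<\infty$ and $E\sigma\in\mathrm{cl}^{c'}(X)$, with $c'\ge c$. Then there is a pattern $H$, from a finite set determined by $E$ and the division of variables, such that either

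- (a) $H$ has non-zero linear part and $H\sigma=0$; or
- (b) the linear part of $H$ contains a variable of $\bar x$, and $H\sigma\in\mathrm{cl}^{c'+k}(X)$.

We prove the claim by induction on $k$. If the linear part of $E$ contains a variable of $\bar x$, then (b) holds with $H=E$.

Otherwise there is a valid equation $E=\lambda\cdot\bar y+\sum_j\mu_ja_j(E_j)$. By merging summands we may assume that all $\mu_j\neq0$, and that $E_i-E_j$ is not null when $i\ne j$ and $a_i=a_j$. If some such $E_i-E_j$ vanishes at $\sigma$, Lemma 9 gives (a).

If none does, the $E_j\sigma$ are the components of $E\sigma-\lambda\cdot\sigma(\bar y)$, so they lie in $\mathrm{cl}^{c'+1}(X)$. The equation
$$E-E^\circ=\sum_j\mu_j\big(a_j(E_j)-a_j(E_j^\circ)\big)$$
is valid. Hence $\|E_j-E_j^\circ\|<k$ for some $j$, and the induction hypothesis applies to $E_j$. This proves the claim.

As long as some $A_i\theta-(A_i\theta)^\circ$ is not null, apply the claim to the first such $A_i\theta$, whose value is in $X$.

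- In case (a), solve $H$ for one of its variables. The total number of variables drops.
- In case (b), add a variable $y$ to $\bar y$, with $\sigma(y)=H\sigma$, and increase $c$ by $k$. Solve $H-y$ for a variable of $\bar x$. The total is unchanged, and $\bar x$ shrinks.

The process stops within $2m$ rounds. For a finite family, each round has finitely many possible outcomes, which bounds $c$. ∎

### 4.2 Finite consequences

Let $\mathcal T_h$ be the finite set of patterns $q(\gamma_1(\cdots\gamma_l(\bar x)))$ with $1\le l\le h$. Write $u\simeq_iv$ for "$u\sim_iv$ and not $u\sim_{i-1}v$".

**Proposition 13.** There are numbers $I,J\ge1$ and $c$, a finite set $\mathcal H$ of patterns, and for each function $\chi:\mathbb N\to\mathbb N$ a number $\ell\ge1$, such that these sentences hold in every model.

- **(S1)** There are no $\tau,\tau'$ and $A_i,B_i\in\mathcal T_{i+1}$ with $A_i\tau\simeq_iB_i\tau'$ for $1\le i\le I$.
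- **(S2)** Suppose $A_i\in\mathcal T_{I+i+1}$, $u_i\in P_i$ and $A_i\tau\sim_iu_i$ for $1\le i\le J$. Then $H(\bar v)\sim_{i-1}A_i\tau$ for some $1\le i\le J$, some $H\in\mathcal H$, and some $\bar v$ in $P_c$.
- **(S3)** There are no $\sigma$, $\tau_j$, numbers $j-1\le t_j\le\chi(j)$, and patterns $A_{j,i}\in\mathcal T_{i+1}$, $B_{j,i}\in\mathcal T_{\chi(j)}$, such that $A_{j,i}\tau_j\simeq_{t_j+i}B_{j,i}\sigma$ for all $1\le j\le\ell$ and $1\le i\le I$.

*Proof.* Patterns and numbers range over finite sets, so these are first-order sentences. We treat them in order. Suppose one fails for all values of its own parameters. By König's lemma we can fix its patterns and numbers along an infinite branch. By compactness, a single model then realizes the whole infinite configuration. We refute each of the three.

(S1) We have $A_i\tau\simeq_iB_i\tau'$ for all $i\geq1$. This contradicts Lemma 10 for the subalgebra generated by $\tau$ and $\tau'$.

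(S2) We have $A_i\tau\sim_iu_i\in P_i$ for all $i\ge1$, and the conclusion fails for every $i$, $H$ and $c$. By (A4), the image of $\bigcup_kP_k$ in the limit is closed under $\mathrm{cl}$. So Lemma 12 gives $\tau\sim_n\theta(\tau',\bar v)$, for some $n$ and some $\bar v$ in some $P_c$. Then $A_i\tau\sim_nA_i\theta(0,\bar v)$ for all $i$. Taking $i=n+1$ gives the conclusion, a contradiction.

(S3) We have the stated relations for all $j\geq1$. Let $\mathcal A$ be the subalgebra of the limit generated by $\sigma$. For each $j$, apply Lemma 12 to $A_{j,1},\dots,A_{j,I}$ and $\tau_j$; here $X\subseteq\mathcal A$. Only finitely many such families exist, so one $c$ serves for all $j$.

Put $\tau_j'=\theta(0,\bar v)$. By $c$ applications of Lemma 11, $\sigma$ and all the $\tau_j'$ lie in one finitely generated subalgebra of the limit. Lift its generators to the model, including $\sigma$ among them, and lift the $\tau'_j$ accordingly. Then $A_{j,i}\tau_j'\sim_\omega B_{j,i}\sigma$.

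By Lemma 10, this holds with $\sim_n$ for an $n$ independent of $j$. When $t_j\ge n$ we get $A_{j,i}\tau_j\simeq_{t_j+i}A_{j,i}\tau_j'$ for $1\le i\le I$. This contradicts (S1) in the model shifted by $t_j$. ∎

## 5 Decidability

We now bound the level of a pattern that is not null. Sentence (S2) lets us describe one of two nearly equal values through the other, and (S3) prevents these descriptions from growing.

### 5.1 Configurations and certificates

Fix $I,J\ge1$, and put $\Delta=I+J$.

**Definition 14.** A *configuration* over a system is a triple $u=(q,\alpha,\bar n)$, where $\alpha$ is a non-empty word of stack symbols and $\bar n$ is an $m$-tuple of nodes. It denotes $q(\alpha(\bar n))$. Its *height* is $|\alpha|$ and its *bottom* is $\bar n$. It is *basic* if its height is one.

We write $u\to u'$ if $u'$ is basic, or if $u'=(q',\gamma\beta,\bar n)$ with $\beta$ a possibly empty suffix of $\alpha$.

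A path $u_0\to\dots\to u_\Delta$ *rises* if $u_0=(q,\gamma\rho,\bar n)$ and each $u_i$ has the form $(q_i,\alpha_i\rho,\bar n)$ with $\alpha_i$ non-empty.

Every node is denoted by a basic configuration. By (2), (3) and induction on height, every configuration satisfies
$$u=\sum_x\lambda_xx+\sum_j\mu_ja_j(u_j),\qquad u\to u_j,\quad\mu_j>0\text{ unless }u_j\text{ is basic}.\tag{4}$$
A step adds at most one to the height. So the members of a rising path denote $A_i\tau$, with $A_i\in\mathcal T_{i+1}$ and $\tau=\rho(\bar n)$.

**Lemma 15.** Suppose that a path extends $\Delta$ steps beyond position $y$, and that no rising segment starts before $y$. Then $u_y$ is at most $\Delta$ higher than any earlier $u_x$. If $y\ge\Delta\cdot\mathrm{height}(u_0)$, then $u_y$ has height at most $\Delta+1$.

*Proof.* From any position before $y$, the path reaches a basic or strictly lower configuration within $\Delta$ steps. Iterate this from $x$, or from $0$. The last position reached that does not exceed $y$ is within $\Delta$ steps of $y$. ∎

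Given also $c$ and $\mathcal H$, let $W$ bound the number of configurations of height at most $\Delta+1$ over the system of any $H\in\mathcal H$. Put
$$K_1=c+1+2\Delta+W,\qquad K=(\Delta+2)(K_1+3\Delta+2),\qquad\chi(j)=((j+1)K)^2 .$$

**Definition 16.** A *certificate* consists of $I,J,c,\mathcal H,\ell$, a number $b$, a finite set $\mathcal B$ of equations, and first-order proofs of (S2) and (S3), for the function $\chi$ above. The proofs may use instances of (A1)–(A4) with $i<b$, and the formulas $E\sim_0E'$ for the equations in $\mathcal B$.

Certificates can be enumerated. By Proposition 13 and Gödel's completeness theorem, there is one in which all equations of $\mathcal B$ are valid.

### 5.2 Bounding the level

Fix a certificate and a pattern $E$ of finite level $e$. **Assume that every equation of $\mathcal B$ has level at least $e$.** Then (S2) and (S3) hold in $\mathbb B[e']$ for $b\le e'\le e$, for any interpretation of the $P_k$ as described after Definition 8.

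Unless stated otherwise, configurations are over the system of $E$, with a node $0$ added, and are evaluated at $\iota$. Since $\iota(x)=a_x(0)$, the variables in (4) then become summands with a basic successor.

**Lemma 17.** There are configurations $L_t,R_t$ for $0\le t\le e$, with $L_0=E$ and $R_0=0$ basic and $\|L_t-R_t\|=e-t$, that have the following property.

Say that a value $u$ *represents* the left side at time $t$ if $\|u-L_t\|>e-t$, and likewise for the right side. If $u=\sum_j\mu_ja_j(u_j)$ represents a side at time $t<e$, then some $u_j$, or some basic configuration, represents that side at time $t+1$.

*Proof.* Let $k=e-t\ge1$, and expand $L_t$ and $R_t$ by (4). Call a class of summands *fine* if it is a class of (1) for $k$, and *coarse* if it is a class for $k-1$. The weights of $L_t-R_t$ cancel on every coarse class, but not on every fine class. So some coarse class contains a fine class $C$ of positive weight and a fine class $C'$ of negative weight.

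Either $C$ has positive weight in $L_t$, or it has negative weight in $R_t$. In the first case, take $L_{t+1}$ from $C$. Any $u$ representing $L_t$ gives $C$ the same weight, so one of its $u_j$ represents $L_{t+1}$. In the second case, $C$ contains a basic configuration by (4), and we take that as $L_{t+1}$.

Choose $R_{t+1}$ from $C'$ symmetrically. Then $\|L_{t+1}-R_{t+1}\|=k-1$. ∎

Two values that represent opposite sides at time $t$ differ at level exactly $e-t$. A configuration that represents a side extends to a $\to$-path of representatives, up to time $e$.

**Definition 18.** A *stage* at time $t$ is one of the following.

- A *rest*: both sides are represented by configurations of height at most $\Delta+1$. The height of the stage is $\Delta+1$.
- A *pivot*: at the times $t+i$, for $0\le i\le\Delta$, one side is represented by values $A_i\tau$ with $A_i\in\mathcal T_{i+1}$, and the other by a path $u_0\to\dots\to u_\Delta$. We call $u_I$ the *apex*. The height of the stage is that of the apex.

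At a pivot with $e-t-I\ge b$, apply (S2) in $\mathbb B[e-t-I]$. Take for $P_k$ the configurations reachable from the apex in at most $k$ steps. We obtain:

> **(5)** At some time $t+i$ with $I<i\le\Delta$, the first side is represented by $H(\bar v)$, where $H\in\mathcal H$ and the $\bar v$ are reachable from the apex in at most $c$ steps.

**Lemma 19 (Next stage).** Given a stage at time $t$ of height $h$, with $e-t>b+Kh$, there is a stage at a time $t'$ with $t<t'\le t+Kh$ such that either

1. the new stage has height at most $K$; or
2. both stages are pivots, and the configurations $u_0',\dots,u_I'$ of the new one have height at most $h+K$ and the same bottom as the old apex.

*Proof.* First suppose the stage is a pivot. Extend its path $(u_i)$ onwards. Follow the other side from the representative $H(\bar v)$ of (5), using configurations over the system of $H$, evaluated at $\bar v$. We call these $H$-configurations.

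By (4) and Lemma 17, each next representative is either a $\to$-successor among the $H$-configurations, or an ordinary configuration one step from one of the $\bar v$. Follow it for $W+\Delta$ steps. There are three cases.

- (a) It becomes an ordinary configuration, reachable from the apex in at most $c+1$ steps.
- (b) It stays among the $H$-configurations, and a rising segment starts within the first $W$ steps. Together with the path $(u_i)$, this is a new pivot.
- (c) It stays among them, and no such segment starts. By Lemma 15, the same $H$-configuration $z$ occurs at two times $t_1<t_2$. Let $u$ be the member of the path $(u_i)$ at time $t_1$. Then $\|u-z\|=e-t_1>e-t_2$, so $u$ represents the side of $z$ at time $t_2$.

In cases (a) and (c) there is a time in $(t,\,t+2\Delta+W]$ at which both sides are represented by configurations within $K_1$ steps of the apex. If the original stage is a rest, we instead go to time $t+1$, where both sides have representatives of height at most $\Delta+2$.

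Extend these two representatives to paths. If a rising segment starts on either path within $\Delta(h+K_1)$ steps, the earliest one forms a pivot with the other path. If none does, Lemma 15 gives a rest after that many steps. All times used are at most $t+Kh$.

It remains to check a new pivot. If the old stage was a rest, the new height is at most $3\Delta+2$, by Lemma 15. Otherwise the old apex is joined to the new one by a path through $u_0',\dots,u_I'$. This path consists of at most $K_1$ steps, then a stretch in which no rising segment starts (empty in case (b)), then $I$ steps.

So no configuration on this path is more than $K_1+2\Delta$ higher than an earlier one. If the path contains a basic configuration, alternative 1 holds. If not, the bottom never changes, and alternative 2 holds. ∎

**Proposition 20.** From a certificate and a pattern $E$, one can compute a number $\beta(E)$ with the following property. If $\|E\|=e$ is finite and all equations of $\mathcal B$ have level at least $e$, then $e\le\beta(E)$.

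*Proof.* Start with the rest at time $0$, and apply Lemma 19 for as long as its hypothesis holds.

Suppose that a stage of height at most $K$ is followed by $\ell$ stages obtained through alternative 2. In the $j$-th of these, the configurations $u_0,\dots,u_I$ have height at most $(j+1)K$. They all have the same bottom, whose value we call $\sigma$.

Let $t$ be the time of the first of these stages, and $t+t_j$ the time of the $j$-th. Then $j-1\le t_j\le\chi(j)$. This is the situation that (S3) excludes in $\mathbb B[e-t]$. Hence every stage has height at most $\ell K$.

Let $D$ count the configurations of height at most $\ell K+c+\Delta$, together with all applications of patterns in $\mathcal H$ to them. This number is computable. By (5) and the definition of a rest, each stage but the last yields two of these $D$ values that differ at a level between $e-t-\Delta$ and $e-t$, where $t$ is the time of the stage. There are at most $D^2$ such levels, so there are at most $(\Delta+1)D^2+1$ stages.

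Consecutive stages are at most $\ell K^2$ apart, and the last has $e-t\le b+\ell K^2$. So we may take
$$\beta(E)=b+\ell K^2\big((\Delta+1)D^2+1\big).\qquad∎$$

**Theorem 21.** Böhm equivalence is decidable for programs over guarded first-order probabilistic recursion schemes.

*Proof.* Search for a certificate in which every equation $E=E'$ of $\mathcal B$ has level greater than $\beta(E-E')$. This condition is decidable by Lemma 7. It holds for a certificate whose equations are valid, so the search succeeds.

All equations of the certificate found are valid. Otherwise, take one of least finite level. Proposition 20 applies to it, and contradicts the condition just checked.

Proposition 20 therefore applies to every pattern of finite level. By Lemma 5, $M\approx_{\mathrm B}N$ if and only if $\|M-N\|>\beta(M-N)$, which is decidable. ∎

## 6 Undecidability

We reduce from the halting problem for deterministic two-counter machines started with zero counters [12]. Our programs cannot test anything. They guess a run, and make the wrong guesses cancel.

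### 6.1 Counters without tests

Use the symbols $+_k$, $-_k$ and $0_k$ for increment, decrement and a successful zero test of counter $k\in\{1,2\}$. A word is *closed* if, for each $k$, its projection to counter $k$ is empty or ends in $0_k$. The symbols $0_k$ cut that projection into *blocks*.

A sequence of $+$ and $-$ is *balanced* if it has equally many of each. A closed word is *legal* if each block is balanced and has no prefix with an excess of $-$. A position is *faulty* if it is a $-$ preceded in its block by a balanced prefix, or a $+$ followed in its block by a balanced suffix. The prefix or suffix may be empty.

**Lemma 22.** A closed word is legal if and only if it has no faulty position.

*Proof.* A block has no faulty $-$ exactly when all its prefix sums are non-negative. Symmetrically, it has no faulty $+$ exactly when all its suffix sums are non-positive. Together these force the total to be zero. Conversely, if the total is zero, the first condition implies the second. ∎

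We may assume that the machine empties both counters just before it halts. Draw its control as a graph with two edges out of every state:

- an increment has two parallel edges labelled $+_k$;
- a test-and-decrement has edges labelled $0_k$ and $-_k$;
- the halting state $q_{\mathrm h}$ leads to a sink, by edges with arbitrary labels.

Let $\pi(w)$ be the probability that a random walk of $|w|$ steps from the initial state $q_0$ spells $w$ and ends in $q_{\mathrm h}$. Words with $\pi(w)>0$ are closed. Exactly one of them is legal if the machine halts, and none is otherwise.

A *coin* is a closed term built from $\top$, $\bot$ and $\oplus$. Its *bias* is the probability of $\top$ minus that of $\bot$. Put $\star=\top\oplus\bot$, $b_1=\top$ and $b_{-1}=\bot$.

Each counter gets four registers $p_k,m_k,x_k,y_k$, initially $\top,\top,\star,\star$. Given a symbol $a$ and a sign $\varepsilon=\pm1$, the table defines a *record* $R_{a,\varepsilon}$ and new register contents $\bar U_{a,\varepsilon}$. Registers of the other counter are unchanged.

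| $a$ | record | $p_k$ | $m_k$ | $x_k$ | $y_k$ |
|---|---|---|---|---|---|
| $+_k$ | $\star$ | $p_k\oplus\star$ | $m_k$ | $(x_k\oplus\star)\oplus b_\varepsilon$ | $y_k\oplus b_{-\varepsilon}$ |
| $-_k$ | $p_k$ if $\varepsilon=1$, else $m_k$ | $p_k$ | $m_k\oplus\star$ | $x_k$ | $y_k\oplus\star$ |
| $0_k$ | $(x_k\oplus y_k)\oplus b_\varepsilon$ | $\top$ | $\top$ | $\star$ | $\star$ |

In the terms of [3], the sign is an outcome shared by all registers, while each $\oplus$ inside a register is an event.

For a word $w$ of length $n$ and signs $\bar\varepsilon\in\{\pm1\}^n$, let $r(w,\bar\varepsilon)\in\mathbb Q^n$ list the biases of the records. Define a signed measure by
$$\nu_w(r)=2^{-n}\sum_{\bar\varepsilon\,:\,r(w,\bar\varepsilon)=r}\varepsilon_1\cdots\varepsilon_n .$$

**Lemma 23.** For closed $w$, we have $\nu_w\ne0$ if and only if $w$ is legal.

*Proof.* The operator $\oplus$ averages biases. So $r(w,\bar\varepsilon)=r_0+\sum_t\varepsilon_td_t$, where each $d_t$ has at most one non-zero coordinate, as follows.

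- If position $t$ is $0_k$, coordinate $t$ of $d_t$ is $\frac12$.
- If it is a $-_k$ preceded in its block by $i$ increments and $j$ decrements, coordinate $t$ is $\frac12(2^{-i}-2^{-j})$.
- If it is a $+_k$ followed in its block by $i$ increments and $j$ decrements, then at the end of the block $\varepsilon_t$ has coefficient $\frac124^{-i}$ in $x_k$ and $-\frac122^{-i-j}$ in $y_k$. So the coordinate at the closing $0_k$ is $\frac18(4^{-i}-2^{-i-j})$.

Thus $d_t=0$ exactly when $t$ is faulty. If some $d_t=0$, flipping $\varepsilon_t$ cancels the terms of $\nu_w$ in pairs. If none is zero, exactly one $\bar\varepsilon$ maximizes the sum of the coordinates of $r$, and $\nu_w$ is non-zero at that point. Now apply Lemma 22. ∎

### 6.2 Unguarded schemes

**Theorem 24.** From a two-counter machine one can compute terminating programs $S_1,S_{-1}$ over a loop such that:

- if the machine does not halt, then $S_1\approx_{\mathrm B}S_{-1}$;
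- if it halts, then $S_1\not\approx_{\mathrm O}S_{-1}$.

Hence every relation between $\approx_{\mathrm B}$ and $\approx_{\mathrm O}$ is undecidable. Moreover, $\approx_{\mathrm B}$ is undecidable for terminating programs over loops whose constructors have arity at most one.

*Proof.* Take unary constructors $\mathsf f_1,\mathsf f_{-1}$, and let $\bar x$ be the eight registers. For each state $q$ and sign $s$, define
$$F_{q,s}\,z\,\bar x\;=\;\mathit{Stop}_{q,s}\;\oplus\bigoplus_{q\xrightarrow{a}q'}\ \bigoplus_{\varepsilon=\pm1}F_{q',s\varepsilon}\,(\mathsf f_1\,z\oplus\mathsf f_{-1}\,R_{a,\varepsilon})\,\bar U_{a,\varepsilon}.$$
Here $\mathit{Stop}_{q,s}$ is $\mathit{Out}(\mathsf f_s\,z)$ if $q=q_{\mathrm h}$, and $\bot$ otherwise. For the first claim we use a binary constructor $\mathsf c$ and the rule $\mathit{Out}\,y=\bot\oplus\mathsf c\,y\,(\mathit{Out}\,y)$. For the last claim we use $\mathit{Out}\,y=y$.

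Let $S_s$ be $F_{q_0,s}$ applied to $\bot$ and the initial registers. Both recursions stop with probability $\frac12$ in each round, so $S_s$ is terminating.

Coins of equal bias are Böhm equivalent. Constructors, $\oplus$ and $\mathit{Out}$ preserve each $\approx_d$, in the last case by induction on $d$. So, up to $\approx_{\mathrm B}$, the accumulator $z$ depends only on the vector $r$ of biases recorded so far. Call it $Z_r$.

For $r$ of length $n$, the term $Z_r$ outputs $\mathsf f_1^{\,n-t}\,\mathsf f_{-1}\top$ with probability $2^{t-n-2}(1+r_t)$. So distinct vectors of length $n$ give distinct outputs.

Let $\varphi(M)$ be either $\mathrm{out}(M)(T)$ for a tree $T$, or one of the masses $\mathrm{hnf}(M)(\mathsf f\,C_1\dots C_k)$ of Definition 2. Summing over the choices made in the loop gives
$$\varphi(S_1)-\varphi(S_{-1})=\sum_w2^{-|w|-1}\pi(w)\sum_r\nu_w(r)\Big(\varphi(\mathit{Out}(\mathsf f_1Z_r))-\varphi(\mathit{Out}(\mathsf f_{-1}Z_r))\Big).$$
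If the machine does not halt, every term vanishes by Lemma 23. So $S_1\approx_{\mathrm B}S_{-1}$.

If it halts, exactly one word $w$ contributes, and $\nu_w\ne0$ has finite support. Consider the two rules for $\mathit{Out}$.

With the first rule, $\mathit{Out}\,y$ outputs the list $T_1,\dots,T_j$ with probability $2^{-j-1}\prod_i\mathrm{out}(y)(T_i)$. The terms $y=\mathsf f_sZ_r$ have distinct outputs, so these products are distinct characters of the monoid of lists. Distinct characters are linearly independent, so the difference is non-zero at some list.

With the second rule, choose $d$ so that $\approx_d$ separates the $Z_r$ for $r$ in the support of $\nu_w$. Let $\varphi$ be the mass of $\mathsf f_1C$, for $C$ the class of one of them. The difference is again non-zero. ∎

Since non-halting is not recursively enumerable, we obtain the following.

**Corollary 25.** No recursively enumerable proof system that is sound for output equivalence proves all Böhm equivalences between terminating first-order loops.

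### 6.3 Guarded schemes

The rule $U=\star\oplus\mathsf c\,\star\,U$ samples a non-empty list of independent fair bits, of geometric length.

**Theorem 26.** It is undecidable whether a terminating program over a guarded loop is output equivalent to $U$.

*Proof.* Give each register a primed twin. Its initial value and updates are obtained by priming all registers and swapping $\top$ with $\bot$, so it always has the opposite bias. Two more parameters $u,u'$, initially $\star$, hold the last record and its twin. Write $\bar y$ for all the parameters, and define
$$\begin{aligned}
G_{q,s}\,\bar y&=\mathit{Stop}_{q,s}\oplus(\mathit{Move}\oplus\mathit{Sample}),\\
\mathit{Move}&=\bigoplus_{q\xrightarrow{a}q'}\ \bigoplus_{\varepsilon=\pm1}\mathsf c\,\star\,\big(G_{q',s\varepsilon}\,R_{a,\varepsilon}\,R'_{a,\varepsilon}\,\bar U_{a,\varepsilon}\,\bar U'_{a,\varepsilon}\big),\\
\mathit{Sample}&=\mathsf c\,u\,(G_{q,s}\,\bar y)\;\oplus\;\mathsf c\,u'\,(G_{q,-s}\,\bar y).
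\end{aligned}$$
Now $\mathit{Stop}_{q,s}$ is $b_s$ if $q=q_{\mathrm h}$, and $\star$ otherwise. Start from $G_{q_0,1}$ with the initial parameters.

The length of the output is distributed as for $U$. Condition on $L$ rounds before stopping, and read the $L+1$ output bits as $\pm1$. They are uniform exactly when every non-empty product of them has mean zero.

Given all choices made in the rules, the bits are independent, with these biases:

- A move has bias $0$.
- A sample has bias $\eta\,r_t$. Here $\eta$ is a fresh fair sign, $t$ counts the moves so far, and $r_0=0$.
- The last bit has as its bias the product of all the signs $\varepsilon$ and $\eta$ if the walk ends in $q_{\mathrm h}$, and $0$ otherwise.

Average over the signs $\eta$. A non-empty product then contributes zero unless it consists of the last bit and exactly the sampling rounds. So the set of positions in the product fixes the number $n$ of moves, and the number $k_t$ of samples after the $t$-th move. If $k_0>0$ its mean is zero. Otherwise its mean is
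$$2^{-L}\sum_{|w|=n}\pi(w)\sum_r\nu_w(r)\,r_1^{k_1}\cdots r_n^{k_n}.$$
All these means vanish if the machine does not halt. If it halts, one word contributes, and a non-zero measure of finite support has a non-zero moment. ∎

## 7 Call-by-value

The constructions of Section 6 copy events. We finally show that copying only outcomes also makes output equivalence undecidable, provided functions may return tuples.

Let $V$ range over terms built from variables and constructors. Rule bodies are now *computations*:
$$C\;::=\;\langle V_1,\dots,V_k\rangle\;\mid\;\mathsf{let}\ \langle\bar y\rangle=F\,\bar V\ \mathsf{in}\ C\;\mid\;C\oplus C .$$
A call runs to completion and binds $\bar y$ to the trees it returns. Variables therefore always hold finite trees.

**Theorem 27.** Equality of output distributions is undecidable for almost surely terminating call-by-value programs, even with at most one call on each branch of a rule.

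*Proof.* We use Lemma 22, counting prefixes on the way into the recursion and suffixes on the way out. Numbers are terms $\mathsf f^n\bot$. With $\mathit{Stop}_{q,s}$ equal to $b_s$ if $q=q_{\mathrm h}$, and to $\bot$ otherwise, define
$$\begin{aligned}
D_{q,s}\,p_1m_1p_2m_2={}&\langle\mathit{Stop}_{q,s},\bot,\bot,\bot,\bot\rangle\\
&\oplus\bigoplus_{q\xrightarrow{a}q'}\ \bigoplus_{\varepsilon=\pm1}\mathsf{let}\ \langle z,i_1,j_1,i_2,j_2\rangle=D_{q',s\varepsilon}\,\bar V_a\ \mathsf{in}\ \langle\mathsf c\,R_{a,\varepsilon}\,z,\ \bar V'_a\rangle .
\end{aligned}$$
The tuple $\bar V_a$ passes on $p_1,m_1,p_2,m_2$, and $\bar V'_a$ passes on $i_1,j_1,i_2,j_2$, with the changes below.

| $a$ | change in $\bar V_a$ | change in $\bar V'_a$ | $R_{a,1}$ | $R_{a,-1}$ |
|---|---|---|---|---|
| $+_k$ | $p_k\mapsto\mathsf f\,p_k$ | $i_k\mapsto\mathsf f\,i_k$ | $i_k$ | $j_k$ |
| $-_k$ | $m_k\mapsto\mathsf f\,m_k$ | $j_k\mapsto\mathsf f\,j_k$ | $p_k$ | $m_k$ |
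| $0_k$ | $p_k,m_k\mapsto\bot$ | $i_k,j_k\mapsto\bot$ | $\top$ | $\bot$ |

The two programs call $D_{q_0,s}\bot\bot\bot\bot$, for $s=\pm1$, and return the first component. Each call stops at once with probability $\frac12$, so both terminate almost surely.

Fix a closed word $w$ of length $n$. At position $t$, the variables $p_k,m_k$ count the increments and decrements before $t$ in its block, and $i_k,j_k$ count those after $t$. So the $t$-th record is a tree $T_t(\varepsilon_t)$ that depends on no other sign. Moreover, $T_t(1)=T_t(-1)$ exactly when $t$ is faulty.

The contribution of $w$ to the difference of the two output distributions is
$$2^{-2n-1}\,\pi(w)\ \bigotimes_{t=1}^n\big(\delta_{T_t(1)}-\delta_{T_t(-1)}\big)\otimes(\delta_\top-\delta_\bot).$$
By Lemma 22, this is non-zero exactly when $\pi(w)>0$ and $w$ is legal. There is one such word if the machine halts, and none otherwise. ∎
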